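\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Partial regularity up to the boundary for the fractional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Caffarelli--Kohn--Nirenberg theorem up to the boundary for the three-dimensional Navier--Stokes equations with dissipation $(-\Delta)^s$, $\frac34<s\le\frac54$, and exterior no-slip condition. In every bounded $C^1$ domain, every finite energy datum has a suitable weak solution, and every such solution is H\"older continuous up to the boundary outside a closed set of zero $(5-4s)$-dimensional parabolic measure. The proof is a blow-up argument in which a fractional time derivative of the velocity takes the place of the pressure.
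\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^1$ and let $I=(0,t_*)$ be a bounded interval. We consider the fractional Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+(-\Delta)^su+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0&\text{in }\Omega\times I,\\
u=0&\text{in }(\R^3\setminus\Omega)\times I.
\end{cases}
\end{equation}
The operator $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$ on $\R^3$. For $s=1$ this is the usual no-slip problem. The equations are hypodissipative for $s<1$ and hyperdissipative for $s>1$. Our subject is the size of the set of singular points, including those on $\partial\Omega$.

\subsection{Previous results}

For $s=1$, Caffarelli--Kohn--Nirenberg \cite{CKN}, following work of Scheffer, proved that the interior singular set of a suitable weak solution has zero one-dimensional parabolic measure. Proofs by compactness are due to Lin \cite{Lin} and Ladyzhenskaya--Seregin \cite{LS}. The study of boundary points was begun by Scheffer \cite{Sc}. The theorem of \cite{CKN} was extended to flat boundaries by Seregin \cite{Se} and to $C^2$ boundaries by Seregin--Shilkin--Solonnikov \cite{SSS}. Breit \cite{Br} treated boundaries of class $W^{2-1/p,p}$ with $p>\frac{15}4$ and obtained the dimension bound $\frac53$. L.~Wang \cite{W} recently proved boundary partial regularity for $p>3$.

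For $s\ne1$ the theory has been developed in the whole space. The singular set has zero $(5-4s)$-dimensional measure, by Tang--Yu \cite{TY} for $\frac34<s<1$ and by Colombo--De Lellis--Massaccesi \cite{CDM} for $1<s\le\frac54$. The latter result strengthens a theorem of Katz--Pavlovi\'c \cite{KP} and ends at the exponent $\frac54$ of Lions \cite{Li}. Refinements include the local derivative estimates of Kwon--O\.za\'nski \cite{KO} and the logarithmic gauges of Liu--Peng \cite{LP}.

To our knowledge, no partial regularity theorem at the boundary was known for \eqref{NS} with $s\ne1$, nor was there a construction of solutions with a local energy inequality at the boundary. We settle both questions in the full range $\frac34<s\le\frac54$ of \cite{TY,CDM}.

\begin{Rem}
The restriction $s>\frac34$ is present already in $\R^3$, where it gives the compactness in $L^3$ needed to construct suitable weak solutions (see the introduction of \cite{KO}). The same threshold appears here for a second reason: it is the condition under which Lemma \ref{time} gives more than half a time derivative.
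\end{Rem}

\subsection{Main results}

Throughout the paper we assume
\begin{equation}\label{hyp}
\tfrac34<s\le\tfrac54,\qquad f\in L^q(\Omega\times I)\ \text{ for some }q>\frac{3+2s}{2s},
\end{equation}
and we extend $f$ by zero. Note that $q>2$. For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^{2s},t+r^{2s})$. These are the balls of the metric $\max\{|x-x'|,|t-t'|^{1/2s}\}$, and $\mc P^d$ denotes the $d$-dimensional Hausdorff measure of this metric. A point of $\ol\Omega\times I$ is \emph{regular} if $u$ is H\"older continuous in a neighborhood of it in $\R^3\times I$. The remaining points form the relatively closed \emph{singular set} $\mc S$.

\begin{Thm}\label{main}
Let $\Omega\subset\R^3$ be a bounded $C^1$ domain and assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] For every divergence-free $u_0\in L^2(\Omega)$ with zero normal trace, \eqref{NS} has a Leray--Hopf solution with datum $u_0$ which is suitable in the sense of Definition \ref{suitable}.
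\item[(b)] The singular set $\mc S\subset\ol\Omega\times I$ of every suitable weak solution satisfies $\mc P^{5-4s}(\mc S)=0$. If $s=\frac54$, then $\mc S$ is empty.
\end{enumerate}
\end{Thm}

Since $5-4s<2$, it follows that at \emph{every} positive time almost every point of $\partial\Omega$ is regular. Part (b) is deduced from the following criterion, where $\Lambda=(-\Delta)^{1/2}$.

\begin{Thm}\label{epsmain}
There is $\eps=\eps(s,q,\Omega)>0$ with the following property. If $u$ is a suitable weak solution of \eqref{NS}, $z\in\ol\Omega\times I$, and
\[
\limsup_{r\to0}\,r^{4s-5}\iint_{Q_r(z)}|\Lambda^su|^2\,dx\,dt<\eps,
\]
then $z$ is regular.
\end{Thm}

Section \ref{prelim} defines suitable weak solutions and proves Theorem \ref{main}(a). Section \ref{energy} derives a Caccioppoli inequality for rescaled solutions. Section \ref{decay} contains the decay estimates and a one-scale regularity criterion, Theorem \ref{onescale}. Theorem \ref{epsmain} is proved in Section \ref{final}, and Theorem \ref{main}(b) in the Appendix.

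We write $H^\sigma=H^\sigma(\R^3)$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $(v)_D$ for the mean of $v$ over $D$, and $\delta_hv(t)=v(t+h)-v(t)$. Balls and cylinders with no center indicated are centered at the origin, and $x=(x',x_3)$. Constants $C$ may depend on $s,q,\Omega$, and further dependence is shown by a subscript.

We end the introduction with a description of the argument. The main obstacle is the pressure. In $\R^3$ it is given by Riesz transforms of $u\otimes u$, and in \cite{Se,SSS,Br} it is controlled by maximal $L^r_tL^p_x$ regularity for the Stokes system. For \eqref{NS} there is no such formula, and we know of no such regularity theory. The pressure cannot simply be ignored, since even for $s=1$ the pressure-free Caccioppoli inequality fails at the boundary \cite{CK}.

We test the equation with $\varphi u-Ku$, where $\varphi$ is a cutoff and $K$ is a Bogovski\u\i{} corrector. This replaces the pressure by the term $\langle\partial_tu,Ku\rangle$. As $K$ has order $-1$, this term is controlled by half a time derivative of $u$ with values in $H^{-\gamma}$, $\gamma<\frac12$. We show that every weak solution has more time regularity than this. The key estimate, Lemma \ref{Gdecay}, says that the corresponding local seminorm decays from one scale to the next, as the pressure does in the interior theory.

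Several ingredients are taken from earlier work. Fractional time derivatives are a classical compactness tool \cite{Li,Si}, and Guermond \cite{Gu} used duality in fractional Sobolev spaces in time to pass to the limit in the local energy inequality. A blow-up of an excess containing a nonlocal tail is used in \cite{CDM}. We carry the force in the excess as in \cite{LS} and, for steady fractional flows, \cite{Ch}. The use of hypotheses on many scales at once goes back to \cite{CRS}, and the reduction to a Liouville theorem proved by taking increments to \cite{Ser,RS}. The table lists the results which give $\mc P^{5-4s}(\mc S)=0$. Our proof also covers $s=1$.

\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Dissipation & Interior or whole space & Up to the boundary\\ \hline
$\frac34<s<1$ & \cite{TY} & Theorem \ref{main}, $C^1$ domains\\ \hline
$s=1$ & \cite{CKN,Lin,LS} & \cite{Se,SSS}, $C^2$ domains\\ \hline
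$1<s\le\frac54$ & \cite{CDM} & Theorem \ref{main}, $C^1$ domains\\ \hline
\end{tabular}}
\end{center}

\section{Suitable weak solutions and preliminary estimates}\label{prelim}

Since $s>\frac34$, we can fix $\gamma$ with $\frac54-s<\gamma<\frac12$. We set
\begin{equation}\label{exps}
m=\tfrac52-s,\qquad \beta=\tfrac25(s+\gamma),\qquad \alpha_0=s(\beta-\tfrac12),\qquad \nu=2s-\tfrac{3+2s}{q}.
\end{equation}
Then $s\le m<2$, $\frac12<\beta<\frac7{10}$, $0<\alpha_0<\frac14$ and $\nu>0$. We also fix $\beta'\in(\frac12,\beta)$ and put
\[
\alpha=\tfrac12\min\{\alpha_0,\nu\},\qquad \kappa=\tfrac12\alpha .
\]

For a domain $U$ and $\sigma\ge0$, let $V^\sigma(U)$ be the space of fields in $H^\sigma$ which are divergence-free in $\R^3$ and vanish a.e.\ outside $U$. We abbreviate $V^\sigma=V^\sigma(\Omega)$ and $a(v,\psi)=\int\Lambda^sv\cdot\Lambda^s\psi$. The embeddings $H^s\subset L^{6/(3-2s)}$ and $H^{m-1}\subset L^{3/s}$ give
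\begin{equation}\label{tri}
\Big|\int(v\cdot\nabla\psi)\cdot w\Big|\le C\|v\|_2\|w\|_{H^s}\|\psi\|_{H^m}.
\end{equation}
Since $\big||\xi|^s-|\xi'|^s\big|\le C(1+|\xi-\xi'|)^s(1+|\xi'|)^{1/4}$, Young's inequality on the Fourier side gives
\begin{equation}\label{comm}
\|[\Lambda^s,\varphi]w\|_2\le C_\varphi\|w\|_{H^{1/4}}\qquad\text{for }\varphi\in C_c^\infty(\R^3).
\end{equation}

\subsection{Divergence-free cutoffs and mollifiers}

We use two results from the literature.

\begin{theorem}[Bogovski\u\i{} operator, {\cite[Section 3]{CM}}]\label{Bog}
For every ball $B_*\subset\R^3$ there is a linear operator $\mc B$, taking compactly supported scalar distributions to compactly supported vector fields, with the following properties. If $\int g=0$, then $\dv\mc Bg=g$. If a bounded domain $D$ is star-shaped with respect to $B_*$ and $\supp g\subset\ol D$, then $\supp\mc Bg\subset\ol D$ and $\|\mc Bg\|_{H^{\sigma+1}}\le C_{\sigma,D}\|g\|_{H^\sigma}$ for all $\sigma\in\R$.
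\end{theorem}

Let $P_U$ be the orthogonal projection of $L^2(\R^3)$ onto $V^0(U)$. For the domains used below this is the Helmholtz projection of $U$, extended by zero. Thus $\psi=P_U\psi+\nabla\pi$ in $U$, with $\pi\in H^1_{\rm loc}(\ol U)$ and $\|\nabla\pi\|_{L^2(U)}\le\|\psi\|_2$.

\begin{theorem}[\cite{FMM}, {\cite[Section 2]{MM}}]\label{Helm}
If $U$ is a bounded Lipschitz domain and $0\le\gamma<\frac12$, then $P_U$ is bounded on $H^\gamma$.
\end{theorem}

The same is trivially true for $U=\R^3$, and follows by reflection for $U=\R^3_+=\{x_3>0\}$. If $U=(\Omega-x)/r$ with $r\le1$, scaling gives $\|\Lambda^\gamma P_U\psi\|_2\le C(\|\Lambda^\gamma\psi\|_2+r^\gamma\|\psi\|_2)$.

We call $U$ a \emph{model domain} if it is $\R^3$, $\R^3_+$, or a rotation of $(\Omega-x)/r$ with $r\le1$, and if one of the following holds:
\begin{itemize}
\item \emph{interior case:} $B_1\subset U$;
\item \emph{boundary case:} $U\cap B_1=\{x_3>\Gamma(x')\}\cap B_1$, where $\Gamma(0)=0$ and $\operatorname{Lip}\Gamma\le\ell$.
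\end{itemize}
By the above, $P_U$ is bounded on $H^\gamma$ uniformly over model domains. The number $\ell\in(0,\frac1{100}]$ is fixed in the next lemma.

\begin{Lem}\label{far}
If $\ell$ is small enough, then for every model domain $U$, every $\theta\in(0,\frac18]$ and every $\psi\in L^2$ supported in $B_\theta$,
\[
\|P_U\psi\|_{L^2(\R^3\setminus B_{1/4})}\le C\theta^{3/2-\alpha_0}\|\psi\|_2 .
\]
\end{Lem}

\begin{proof}
Let $\Psi\in L^2$ vanish in $B_{1/4}$, and write $\Psi=P_U\Psi+\nabla\pi$ in $U$. Then $\int_U\nabla\pi\cdot\nabla\vartheta=0$ for all $\vartheta\in C_c^\infty(B_{1/4})$. In the interior case $\pi$ is harmonic in $B_{1/4}$. In the boundary case we change variables to $(x',x_3-\Gamma(x'))$ and reflect evenly. This gives a solution $\tilde\pi$ in $B_{1/5}$ of a divergence form equation whose coefficients differ from the identity by at most $C\ell$. Comparison with the harmonic function having the same values on $\partial B_R$ gives
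\[
\int_{B_\rho}|\nabla\tilde\pi|^2\le C\big((\rho/R)^3+\ell^2\big)\int_{B_R}|\nabla\tilde\pi|^2,\qquad \rho<R\le\tfrac15 .
\]
Choose $\tau\in(0,1)$ with $2C\tau^3\le\tau^{3-2\alpha_0}$, take $\ell^2\le\tau^3$, and iterate with $\rho=\tau R$. In both cases we obtain $\|\nabla\pi\|_{L^2(U\cap B_\theta)}\le C\theta^{3/2-\alpha_0}\|\Psi\|_2$. The lemma follows by duality, because
\[
\int P_U\psi\cdot\Psi=\int\psi\cdot P_U\Psi=-\int_{U\cap B_\theta}\psi\cdot\nabla\pi.\qedhere
\]
\end{proof}

Let $B_*=B_{1/32}(\frac18e_3)$. Since $\ell\le\frac1{100}$, the set $U\cap B_{1/2}$ is star-shaped with respect to $B_*$ for every model domain $U$. For $\varphi\in C_c^\infty(B_{1/2})$ define
\begin{equation}\label{KT}
Kv=\mc B(\nabla\varphi\cdot v),\qquad Tv=\varphi v-Kv .
\end{equation}
Then $K:H^\sigma\to H^{\sigma+1}$ is bounded for all $\sigma$, and $Kv$ is supported in $\ol B_{1/2}$. If $v\in L^2_{\rm loc}$ is divergence-free and vanishes in $B_1\setminus U$, then $Tv$ is divergence-free and supported in $\ol U\cap\ol B_{1/2}$.

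Next fix $\varrho\in C_c^\infty(B_*)$, necessarily of changing sign, with $\int\varrho=1$ and $\int x\varrho(x)\,dx=0$. For $0<\lambda\le1$ let $\Phi_\lambda=\lambda^{-3}\varrho(\cdot/\lambda)*\Phi$. Convolution with this kernel moves supports into $U$: if $\supp\Phi\subset\ol U\cap\ol B_{1/2}$, then $\Phi_\lambda\in C_c^\infty(U\cap B_{2/3})$. Since $|1-\hat\varrho(\xi)|\le C\min\{1,|\xi|^2\}$ and $s+\gamma<2$,
\begin{equation}\label{moll}
\|\Phi-\Phi_\lambda\|_{H^{-s}}\le C\lambda^{s+\gamma}\|\Phi\|_{H^\gamma},\qquad
\|\Phi_\lambda\|_{H^m}\le C\lambda^{s+\gamma-5/2}\|\Phi\|_{H^\gamma}.
\end{equation}

As $\partial\Omega$ is compact and $C^1$, there is $r_0\in(0,1]$ such that for $x\in\partial\Omega$ and $r\le r_0$ the set $(\Omega-x)/r$ is a model domain, once the inner normal at $x$ is rotated to $e_3$. The constructions \eqref{KT} and \eqref{moll} are therefore available near every point of $\ol\Omega$.

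\subsection{Suitable weak solutions}

A \emph{weak solution} of \eqref{NS} is a field $u\in L^\infty(I;V^0)\cap L^2(I;V^s)$ such that
\begin{equation}\label{weak}
\frac d{dt}\int u\cdot\psi+a(u,\psi)=\int(u\cdot\nabla\psi)\cdot u+\int f\cdot\psi\qquad\text{for all }\psi\in V^m,
\end{equation}
in the sense of distributions on $I$. By \eqref{tri}, $\partial_tu\in L^2(I;(V^m)')$.

\begin{Lem}\label{time}
If $u\in L^2(I;V^s)$ and $\partial_tu\in L^2(I;(V^m)')$, then for $0<h<t_*$,
\[
\|\delta_hu\|_{L^2(0,t_*-h;H^{-\gamma})}\le Ch^\beta\big(\|u\|_{L^2(I;V^s)}+\|\partial_tu\|_{L^2(I;(V^m)')}\big).
\]
\end{Lem}

\begin{proof}
We may assume $h\le1$. Take finitely many cutoffs $\varphi_j$ with $\sum\varphi_j=1$ near $\ol\Omega$, each supported in a ball where the above constructions apply. Let $K_j,T_j$ be the operators \eqref{KT} and put $\mc K=\sum K_j$. For $\Phi\in V^\sigma$ we have $\Phi=\sum T_j\Phi+\mc K\Phi$, so $\mc K$ maps $V^\sigma$ to $V^{\sigma+1}$.

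Let $\|\psi\|_{H^\gamma}\le1$ and $\Phi=P_\Omega\psi$, so that $\|\Phi\|_{H^\gamma}\le C$. Write
\[
\Phi=\sum_jT_j(\Phi+\mc K\Phi)+\mc K^2\Phi .
\]
The last term is bounded in $V^2\subset V^m$. Mollifying each of the others as in \eqref{moll}, we obtain $\Phi^\lambda\in V^m$ with $\|\Phi-\Phi^\lambda\|_{H^{-s}}\le C\lambda^{s+\gamma}$ and $\|\Phi^\lambda\|_{H^m}\le C\lambda^{s+\gamma-5/2}$. Since $\int\delta_hu\cdot\psi=\int\delta_hu\cdot\Phi$, it follows that
\[
\|\delta_hu(t)\|_{H^{-\gamma}}\le C\lambda^{s+\gamma}\Big(\|\delta_hu(t)\|_{H^s}+\lambda^{-5/2}\int_t^{t+h}\|\partial_tu\|_{(V^m)'}\Big).
\]
Choose $\lambda=h^{2/5}$ and take the $L^2$ norm in $t$.
\end{proof}

In particular every weak solution belongs to $H^{\beta'}_{\rm loc}(I;H^{-\gamma})$.

A \emph{corrected cutoff} is a pair $(\varphi,K)$ such that $0\le\varphi\in C_c^\infty(\R^3)$, $K$ is a linear operator bounded from $H^\sigma$ to $H^{\sigma+1}$ for all $\sigma$, and $T=\varphi-K$ maps $V^s$ into itself. Since $\gamma<\frac12$, $K$ maps $H^{-\gamma}$ to $H^\gamma$. For a weak solution $u$ and $\chi\in C_c^\infty(I)$ we can therefore define $\langle\partial_tu,\chi Ku\rangle$ by the duality between $H^{-1/2}_{\rm loc}(I;H^{-\gamma})$ and compactly supported elements of $H^{1/2}(I;H^\gamma)$.

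\begin{Def}[Suitable weak solutions]\label{suitable}
A weak solution $u$ is suitable if, for every corrected cutoff $(\varphi,K)$ and every $0\le\chi\in C_c^\infty(I)$,
\begin{equation}\label{LEI}
\begin{aligned}
\int\chi\,a(u,Tu)\,dt\le{}&\frac12\iint\chi'\varphi|u|^2+\langle\partial_tu,\chi Ku\rangle\\
&+\iint\chi\Big(\frac{|u|^2}2u\cdot\nabla\varphi-(u\cdot\nabla Ku)\cdot u+f\cdot Tu\Big).
\end{aligned}
\end{equation}
\end{Def}

The field $Ku$ vanishes outside $\Omega$ and $\dv Ku=u\cdot\nabla\varphi$. For a sufficiently regular solution $(u,p)$, the terms containing $K$, collected on the right, thus add up to $\iint\chi\,p\,u\cdot\nabla\varphi$. So \eqref{LEI} is the usual local energy inequality, with the work of the pressure expressed through the equation. The support of $\varphi$ is allowed to meet $\partial\Omega$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $J_k$ be a standard mollification in $\R^3$ at scale $1/k$. For $v\in V^0$, the field $J_kv$ is smooth, compactly supported and divergence-free. Hence the form $(w,\psi)\mapsto\int(J_kv\cdot\nabla\psi)\cdot w$ extends to an antisymmetric form on $H^{1/2}\times H^{1/2}$ of norm at most $C_k\|v\|_2$. The embedding $V^s\subset V^0$ is dense and compact. The Galerkin method therefore gives $u_k\in C(\ol I;V^0)\cap L^2(I;V^s)$ with $\partial_tu_k\in L^2(I;(V^s)')$, $u_k(0)=u_0$ and
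\[
\langle\partial_tu_k,\psi\rangle+a(u_k,\psi)=\int(J_ku_k\cdot\nabla\psi)\cdot u_k+\int f\cdot\psi\qquad\text{for all }\psi\in V^s .
\]
By the energy identity, $u_k$ is bounded in $L^\infty(I;V^0)\cap L^2(I;V^s)$. By \eqref{tri}, Lemma \ref{time} applies uniformly in $k$.

We may take $\psi=\chi Tu_k$. The time derivative contributes
\[
\int\chi\langle\partial_tu_k,Tu_k\rangle\,dt=-\frac12\iint\chi'\varphi|u_k|^2-\langle\partial_tu_k,\chi Ku_k\rangle .
\]
Indeed, this identity is clear for time mollifications of $u_k$. Locally in time these converge in $L^2(V^s)$ and in $H^{1/2}(H^{-\gamma})$, and their time derivatives converge in $L^2((V^s)')$. Thus $u_k$ satisfies \eqref{LEI} with equality, with $J_ku_k\cdot\nabla$ in place of $u\cdot\nabla$.

By Lemma \ref{time} and the compactness criterion of \cite{Si}, a subsequence converges to some $u$ strongly in $L^2(I;H^{-\gamma})$ and weakly in $L^2(I;V^s)$. By interpolation the convergence is strong in $H^{1/2}_{\rm loc}(I;H^{-\gamma})$ and in $L^2(I;H^{1/2})$. It is also strong in $L^3(I;H^{1/2})$, because $u_k$ is bounded in $L^{4s}(I;H^{1/2})$ and $4s>3$. Consequently $u_k$, $J_ku_k$ and $\nabla Ku_k$ converge in $L^3(\R^3\times I)$. We can then pass to the limit in the equation and in every term on the right of \eqref{LEI}. On the left we have
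\[
a(u_k,Tu_k)=\int\varphi|\Lambda^su_k|^2+\int\Lambda^su_k\cdot\big([\Lambda^s,\varphi]u_k-\Lambda^sKu_k\big).
\]
After integration against $\chi$, the first term is weakly lower semicontinuous. The bracket in the second converges strongly in $L^2(\R^3\times I)$, by \eqref{comm} and $s-1\le\frac14$. This proves \eqref{LEI}. Finally $u_k(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, which gives the global energy inequality and the initial condition in the usual way.
\end{proof}

\section{A Caccioppoli inequality for rescaled solutions}\label{energy}

From now on we fix cutoffs with values in $[0,1]$:
\begin{gather*}
\zeta\in C_c^\infty(B_{1/2}),\quad \zeta=1\text{ on }B_{1/3};\qquad \eta\in C_c^\infty(B_1),\quad\eta=1\text{ on }B_{3/4};\\
\chi_1\in C_c^\infty(-1,1),\quad\chi_1=1\text{ on }[-\tfrac34,\tfrac34].
\end{gather*}
We let $\varphi=\zeta^2$, and $K,T$ denote the operators \eqref{KT} for this $\varphi$. For a field $v$ on $\R^3$ put
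\begin{gather*}
\|v\|_*=\|v\|_{H^s(B_1)}+\int_{|x|>1}\frac{|v(x)|}{|x|^{3+2s}}\,dx,\qquad [v]=\|v-(v)_{B_1}\|_*,\\
\|v\|_{-\gamma,r}=\sup\Big\{\int v\cdot\psi:\ \psi\in C_c^\infty(B_r),\ \|\Lambda^\gamma\psi\|_2\le1\Big\}.
\end{gather*}
Away from the diagonal, $(-\Delta)^s$ has the kernel $c_s|x-y|^{-3-2s}$ for some $c_s\in\R$. If $\|v\|_*<\infty$ and $\psi\in H^s$ is supported in $B_{2/3}$, we extend the definition of $a$ by
\begin{equation}\label{aloc}
a(v,\psi)=a(\eta v,\psi)+c_s\iint\frac{(1-\eta(y))\,v(y)\cdot\psi(x)}{|x-y|^{3+2s}}\,dx\,dy .
\end{equation}
For smooth $\psi$ this equals $\int v\cdot(-\Delta)^s\psi$. It vanishes for constant $v$, so $|a(v,\psi)|\le C[v]\,\|\psi\|_{H^s}$.

\begin{Def}[Excess]
For a field $v$ on $\R^3\times(-1,1)$ with $v\in L^2(Q_1)$, let
\begin{gather*}
E(v)=\Big(\int_{-1}^1[v(t)]^2dt\Big)^{1/2},\qquad Y(v)=\|v-(v)_{Q_1}\|_{L^2(Q_1)},\\
G(v)=\sup_{0<h<2}h^{-\beta}\Big(\int_{-1}^{1-h}\|\delta_hv(t)\|_{-\gamma,1}^2\,dt\Big)^{1/2}.
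\end{gather*}
\end{Def}

These seminorms vanish on constants, and
\begin{equation}\label{poinc}
Y\le C(E+G).
\end{equation}
To see this, let $\bar v(t)$ be the average of $v(t)$ against a fixed bump function in $B_1$. Then $\|v-\bar v\|_{L^2(Q_1)}\le CE$ and $\iint|\bar v(t)-\bar v(t')|^2\,dt\,dt'\le CG^2$.

Let $u$ be a suitable weak solution. We call $(z,r)$, with $z=(x_0,t_0)$, \emph{admissible} if $r\le r_0$, $(t_0-r^{2s},t_0+r^{2s})\subset I$, and either $B_r(x_0)\subset\Omega$ or $x_0\in\partial\Omega$. For such a pair define
\begin{equation}\label{resc}
v(x,t)=u(x_0+rx,t_0+r^{2s}t),\qquad g(x,t)=r^{2s}f(x_0+rx,t_0+r^{2s}t),\qquad \mu=r^{2s-1},
\end{equation}
in coordinates where $U=(\Omega-x_0)/r$ is a model domain. Then $E(v)+G(v)<\infty$ by Lemma \ref{time}, and
\begin{equation}\label{rweak}
\frac d{dt}\int v\cdot\psi+a(v,\psi)=\mu\int(v\cdot\nabla\psi)\cdot v+\int g\cdot\psi
\end{equation}
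for all divergence-free $\psi\in C_c^\infty(U\cap B_{2/3})$.

We shall also need the limits of such rescalings. A \emph{linear solution} on $U=\R^3$ or $\R^3_+$ is a divergence-free field $v$, vanishing outside $U$, which has $E(v)+G(v)<\infty$ and satisfies \eqref{rweak} with $\mu=0$ and $g=0$. By a \emph{normalized solution} we mean either a rescaling \eqref{resc} or a linear solution. For a normalized solution we put
\[
F=\|g\|_{L^q(Q_1)},\qquad X=E+G+F,\qquad A=\mu\esssup_{|t|<1}\|v(t)\|_{L^2(B_1)},
\]
with $A=0$ for linear solutions. One may think of $A$ as the local Reynolds number.

We write $v^\theta(x,t)=v(\theta x,\theta^{2s}t)$. If $v$ is a normalized solution and $\theta\le1$, then so is $v^\theta$, with coefficient $\theta^{2s-1}\mu$ and with
\begin{equation}\label{Fdec}
F(v^\theta)\le\theta^\nu F(v).
\end{equation}
For the rescaling \eqref{resc} we denote the quantities by $X(z,r)$, $A(z,r)$, and so on. Directly from the definitions,
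\begin{equation}\label{mono}
X(z',\rho)\le C_\tau X(z,r)\qquad\text{if }Q_\rho(z')\subset Q_r(z)\text{ and }\rho\ge\tau r,
\end{equation}
and the same holds for each of $E,G,F,Y,A$.

Given a normalized solution, let $c=(v)_{Q_1}$ in the interior case and $c=0$ in the boundary case, and put
\[
w=v-c,\qquad W=\chi_1\eta\,w .
\]

\begin{Lem}\label{basic}
Let $v$ be a normalized solution and $b=\beta's/(s+\gamma)\in(0,1)$. Then
\begin{gather}
\|w\|_{L^2(Q_1)}\le CY,\qquad \int_{-1}^1\|w\|_*^2\,dt\le CX^2,\label{wbound}\\
\|W\|_{H^{\beta'}(\R;H^{-\gamma})}\le CY^{1-\beta'/\beta}X^{\beta'/\beta},\qquad \|W\|_{H^b(\R^4)}\le CX.\label{Wbound}
\end{gather}
Moreover, for $0\le\chi\in C_c^\infty(-\frac34,\frac34)$,
\begin{equation}\label{rLEI}
\begin{aligned}
\int\chi\,a(w,Tw)\,dt\le{}&\frac12\iint\chi'\varphi|w|^2+\langle\partial_tW,\chi KW\rangle\\
&+\iint\chi\Big(\mu\frac{|w|^2}2v\cdot\nabla\varphi-\mu(v\cdot\nabla Kw)\cdot v+g\cdot Tw\Big).
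\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
In the boundary case $v$ vanishes on a fixed fraction of $Q_1$, so $|(v)_{Q_1}|\le CY$. Together with \eqref{poinc} this gives \eqref{wbound} in both cases. Next,
\[
\|\delta_hW\|_{L^2(\R;H^{-\gamma})}\le C\min\{Y,h^\beta X\}.
\]
Integrating the square against $h^{-1-2\beta'}dh$ gives the first bound in \eqref{Wbound}. Interpolating it with $\|W\|_{L^2(\R;H^s)}\le CX$ bounds $W$ in $H^b(\R;L^2)$. Since $b<s$, the second bound follows.

For a rescaling \eqref{resc} with $c=0$, \eqref{rLEI} is \eqref{LEI} in the new variables. In the interior case $Tc$ is a smooth divergence-free field supported in $\ol B_{1/2}$. Testing \eqref{rweak} with $\chi Tc$ gives
\begin{align*}
\int\chi\,a(v,Tc)\,dt={}&\iint\chi'\varphi\,v\cdot c+\langle\partial_tv,\chi Kc\rangle\\
&+\iint\chi\big(\mu(v\cdot c)\,v\cdot\nabla\varphi-\mu(v\cdot\nabla Kc)\cdot v+g\cdot Tc\big).
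\end{align*}
We subtract this from the inequality for $v$. Since $\int\chi'\,dt=0$, $\int v\cdot\nabla\varphi\,dx=0$ and $a(c,\cdot)=0$, the result is \eqref{rLEI}.

For a linear solution, let $\tilde w$ be a time mollification of $w$. Then $\int\partial_t\tilde w\cdot\psi+a(\tilde w,\psi)=0$ for $\psi=(T\tilde w(t))_\lambda$, and hence, as $\lambda\to0$, for $\psi=T\tilde w(t)$. So $\tilde w$ satisfies \eqref{rLEI} with equality. By \eqref{wbound} and \eqref{Wbound} we can remove the mollification.
\end{proof}

\begin{Lem}[Caccioppoli inequality]\label{cacc}
For every normalized solution and every $\delta\in(0,1)$,
\[
\esssup_{|t|<1/2}\|w(t)\|_{L^2(B_{1/3})}^2+\int_{-1/2}^{1/2}\|w\|_{H^s(B_{1/3})}^2\,dt\le\delta X^2+C_\delta Y^2+CAEX .
\]
\end{Lem}

\begin{proof}
Fix $0\le\chi_0\in C_c^\infty(-\frac34,\frac34)$ equal to $1$ on $[-\frac12,\frac12]$. In \eqref{rLEI} let $\chi$ be the product of $\chi_0$ and a mollification of $\mathbf 1_{(-\infty,\tau)}$, where $\tau\in(-1,1)$. As the mollification is removed, the first term on the right tends, for a.e.\ $\tau$, to a limit which is at most
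\[
CY^2-\tfrac12\chi_0(\tau)\|\zeta w(\tau)\|_2^2 .
\]
We estimate the other terms uniformly in $\tau$ and in the mollification.

Since $1-\beta'<\frac12$, multiplication by the indicator of a half-line is bounded on $H^{1-\beta'}(\R;H^\gamma)$, with norm independent of the endpoint. Multiplication by $\chi$ is therefore uniformly bounded on this space. By \eqref{Wbound},
\[
|\langle\partial_tW,\chi KW\rangle|\le C\|\partial_tW\|_{H^{\beta'-1}(\R;H^{-\gamma})}\|KW\|_{H^{1-\beta'}(\R;H^\gamma)}\le C\|W\|^2_{H^{\beta'}(\R;H^{-\gamma})}\le\delta X^2+C_\delta Y^2 .
\]

For the dissipation we use \eqref{aloc}, two applications of \eqref{comm} to $a(\eta w,\zeta^2w)$, and the bound $\|Kw\|_{H^s}\le C\|\eta w\|_{H^{1/4}}$. They give
\[
a(w,Tw)\ge\|\Lambda^s(\zeta w)\|_2^2-C\|w\|_*\|\eta w\|_{H^{1/4}} .
\]
By interpolation between $L^2$ and $H^s$ and by \eqref{wbound}, the time integral of the last term is at most $\delta X^2+C_\delta Y^2$.

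Let $\bar w(t)=(w(t))_{B_1}$. Since $v$ is divergence-free, the cubic terms at a fixed time equal
\[
\mu\int\frac{|w|^2-|\bar w|^2}2\,v\cdot\nabla\varphi-\mu\int(v\cdot\nabla Kw)\cdot(w-\bar w).
\]
As $H^s\subset L^4$, this is at most $C\mu\|v\|_{L^2(B_1)}[v]\,\|w\|_*$, whose time integral is at most $CAEX$. Finally the force contributes at most $CFY\le\delta X^2+C_\delta Y^2$. We take the supremum over $\tau$ and rename $\delta$.
\end{proof}

\section{Decay estimates}\label{decay}

The goal of this section is a regularity criterion in terms of the scale-invariant quantity
\[
\Theta(z,r)=A(z,r)+r^{2s-1}X(z,r).
\]

\begin{Thm}\label{onescale}
There is $\eps_0>0$ such that if $u$ is a suitable weak solution, $(z_0,R)$ is admissible and $\Theta(z_0,R)\le\eps_0$, then $z_0$ is regular.
\end{Thm}

We first show that $X$ decays up to an error controlled by the weaker quantity $Y$ (Lemma \ref{step}). This estimate is used twice in the proof of Proposition \ref{improve}: to classify the blow-up limits, and to transfer their decay back to the solutions. Theorem \ref{onescale} then follows by iteration.

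\subsection{Estimates between two scales}

\begin{Lem}\label{Gdecay}
For every normalized solution $v$ and every $\theta\in(0,\frac18]$,
\[
G(v^\theta)\le C\theta^{\alpha_0}G(v)+C_\theta\big((1+A(v))E(v)+F(v)\big).
\]
\end{Lem}

\begin{proof}
A change of variables, together with $2s\beta-s=2\alpha_0$, gives
\begin{equation}\label{Gscale}
G(v^\theta)=\theta^{2\alpha_0-3/2-\gamma}\sup_{0<h<2\theta^{2s}}h^{-\beta}\Big(\int_{-\theta^{2s}}^{\theta^{2s}-h}\|\delta_hv\|^2_{-\gamma,\theta}\,dt\Big)^{1/2}.
\end{equation}
Let $\psi\in C_c^\infty(B_\theta)$ with $\|\Lambda^\gamma\psi\|_2\le1$. By the Sobolev and H\"older inequalities, $\|\psi\|_2\le C\theta^\gamma$. Write $\psi=P_U\psi+\nabla\pi$ in $U$. Since $\psi=\varphi\psi$, we have in $U$
\begin{equation}\label{split}
\psi=\Phi+\nabla(\varphi\pi)+\Xi,\qquad \Phi=TP_U\psi,\qquad \Xi=KP_U\psi-\pi\nabla\varphi .
\end{equation}
In the boundary case we extend $\pi$ to $B_{3/4}$ by the reflection $(x',x_3)\mapsto(x',2\Gamma(x')-x_3)$. We now pair the three terms of \eqref{split} with $\delta_hv$, which vanishes outside $U$. The gradient contributes nothing, since $\delta_hv$ is divergence-free.

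Consider $\Xi$. The support of $\nabla\varphi$ lies in the annulus $D=\{\frac3{10}<|x|<\frac35\}$, and the reflection maps $D$ into $B_{3/4}\setminus B_{1/4}$. We normalize $\pi$ by $(\pi)_D=0$. In $U\setminus B_{1/4}$ we have $\nabla\pi=-P_U\psi$. The Poincar\'e inequality in $D$, Theorem \ref{Bog} and Lemma \ref{far} therefore give
\[
\|\Xi\|_{H^1}\le C\|P_U\psi\|_{L^2(\R^3\setminus B_{1/4})}\le C\theta^{3/2+\gamma-\alpha_0}.
\]
As $\Xi$ is supported in $\ol B_{1/2}$, it follows that
\begin{equation}\label{Xi}
\Big|\int\delta_hv\cdot\Xi\Big|\le C\theta^{3/2+\gamma-\alpha_0}\|\delta_hv\|_{-\gamma,1}.
\end{equation}

The field $\Phi$ is divergence-free and supported in $\ol U\cap\ol B_{1/2}$, and $\|\Phi\|_{H^\gamma}\le C$. Hence $\Phi_\lambda$ is a test function for \eqref{rweak}. In the convective term we may replace the last factor $v$ by $v-(v)_{B_1}$. By \eqref{tri} and \eqref{moll},
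\[
\Big|\int\delta_hv(t)\cdot\Phi_\lambda\Big|\le C\lambda^{s+\gamma-5/2}\int_t^{t+h}\big((1+A)[v]+\|g\|_{L^2(B_1)}\big)\,dt' .
\]
The difference $\Phi-\Phi_\lambda$ has mean zero and is supported in $B_{2/3}$, so by \eqref{moll},
\[
\Big|\int\delta_hv(t)\cdot(\Phi-\Phi_\lambda)\Big|\le C\lambda^{s+\gamma}\big([v(t)]+[v(t+h)]\big).
\]
We choose $\lambda=h^{2/5}$. The right sides of the last two inequalities do not depend on $\psi$, and their $L^2$ norms in $t$ are at most $Ch^\beta((1+A)E+F)$. We add \eqref{Xi}, take the supremum over $\psi$, and insert the result into \eqref{Gscale}.
\end{proof}

For a normalized solution let
\[
Z=A+\mu G,\qquad e=\mu(E+F),
\]
so that $\Theta=Z+e$ for the rescalings \eqref{resc}.

\begin{Lem}\label{step}
There are $\theta\in(0,\frac1{32}]$ and $\eps_1\in(0,1]$ such that every normalized solution $v$ has the following properties.
\begin{enumerate}
\item[(a)] If $A(v^{\theta^j})\le\eps_1$ for $0\le j<k$, then
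\begin{equation}\label{iter}
X(v^{\theta^k})\le C\theta^{k\alpha}X(v)+C\sum_{j=0}^{k-1}\theta^{(k-j)\alpha}Y(v^{\theta^j}).
\end{equation}
\item[(b)] If $e(v)\le\eps_1$, then $Z(v^\theta)\le\frac12Z(v)+Ce(v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We show that each part holds for all small $\theta$, with $\eps_1$ and $C$ depending on $\theta$.

(a) We split the tail integral of $v(\theta\,\cdot)$ at the radius corresponding to $\partial B_{1/3}$. At each time this gives
\[
[v(\theta\,\cdot)]\le C\theta^{2s}[v]+C_\theta\|v-(v)_{B_{1/3}}\|_{H^s(B_{1/3})}.
\]
Rescaling time costs a factor $\theta^{-s}$. Suppose that $A\le\eps_1\le1$. By Lemma \ref{cacc}, \eqref{Fdec} and Lemma \ref{Gdecay},
\begin{align*}
(E+F)(v^\theta)&\le C_0\theta^{2\alpha}(E+F)+C_\theta(\delta+\eps_1)^{1/2}X+C_{\theta,\delta}Y,\\
G(v^\theta)&\le C_0\theta^{2\alpha}G+C_\theta(E+F),
\end{align*}
where $C_0$ does not depend on $\theta$. Choose $\theta$ with $C_0\theta^\alpha\le\frac14$, then $N\ge1$ with $C_\theta\le\frac14N\theta^\alpha$, and then $\delta,\eps_1$ with $NC_\theta(\delta+\eps_1)^{1/2}\le\frac14\theta^\alpha$. The quantity $\tilde X=G+N(E+F)$ is comparable to $X$ and satisfies $\tilde X(v^\theta)\le\theta^\alpha\tilde X(v)+CY(v)$. Iteration gives \eqref{iter}.

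(b) We may assume $\mu>0$. Let $e\le1$, and denote by primes the quantities belonging to $v^{4\theta}$. By \eqref{mono}, $e'\le C_\theta e$ and $A'\le C_\theta Z$. Lemma \ref{Gdecay} gives
\[
\mu'X'+\theta^{2s-1}\mu\,G(v^\theta)\le C\theta^{2s-1}Z+C_\theta(1+Z)e .
\]
Also $|(v)_{Q_{4\theta}}|\le C\esssup_t\|v\|_{L^2(B_1)}+C_\theta E$, so $\mu'|c'|\le C\theta^{2s-1}Z+C_\theta e$. We apply Lemma \ref{cacc} to $v^{4\theta}$ with $\delta=\frac12$ and use \eqref{poinc}. This gives
\[
A(v^\theta)\le C\mu'(|c'|+X')+C(A'e'\mu'X')^{1/2}.
\]
The last term is at most $C_\theta(Ze(Z+e))^{1/2}\le C_\theta(e^{1/2}Z+(1+Z)e)$. Altogether
\[
Z(v^\theta)\le\big(C\theta^{2s-1}+C_\theta e^{1/2}\big)Z+C_\theta e,
\]
with $C$ independent of $\theta$. It remains to take $\theta$, and then $\eps_1$, small.
\end{proof}

The numbers $\theta$ and $\eps_1$ are now fixed. Our main decay estimate removes the terms in $Y$ from \eqref{iter}.

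\begin{Prop}[Main decay estimate]\label{improve}
There are $L\in\mathbb N$ and $\eps_2>0$ with the following property. Let $u$ be a suitable weak solution, let $(z,\theta^{-L}r)$ be admissible, and let $M>0$. If
\[
X(z,\theta^{-j}r)\le M\theta^{-j\kappa}\quad\text{and}\quad A(z,\theta^{-j}r)\le\eps_2\qquad\text{for }0\le j\le L,
\]
then $X(z,\theta r)\le M\theta^\kappa$.
\end{Prop}

\subsection{Proof of Proposition \ref{improve}}

We begin by classifying the blow-up limits.

\begin{Lem}[Liouville theorem]\label{liouville}
Let $U=\R^3$ or $\R^3_+$. Let $v$ be a field on $\R^3\times\R$ such that $v^R$ is a linear solution on $U$ for every $R\ge1$, and $X(v^R)=O(R^\kappa)$ as $R\to\infty$. Then $v$ is constant.
\end{Lem}

\begin{proof}
For $d\le\kappa$, let $\mc L_d$ be the space of such fields with $X(v^R)=O(R^d)$. If $d<-\frac{3+2s}2$, every $v\in\mc L_d$ is constant, because by \eqref{poinc}
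\[
\|v-(v)_{Q_R}\|_{L^2(Q_R)}=R^{(3+2s)/2}\,Y(v^R)\to0 .
\]
It therefore suffices to prove the following, with $b$ as in Lemma \ref{basic}: if $\mc L_{d-b}$ contains only constants, then so does $\mc L_d$.

Let $v\in\mc L_d$. Let $\tau\in\R^4$ be a vector whose translation preserves $U\times\R$, and put $v_\tau=v(\cdot+\tau)-v$. For large $R$ we have $Q_R(\tau)\subset Q_{2R}$. Hence $(v_\tau)^R$ is a linear solution and $X((v_\tau)^R)\le CX(v^{4R})=O(R^d)$. In the variables of $v^{4R}$, the translation has length $O(1/R)$. The $H^b(\R^4)$ bound in \eqref{Wbound} thus gives
\[
Y((v_\tau)^R)\le C_\tau R^{-b}X(v^{4R})=O(R^{d-b}).
\]
Apply \eqref{iter} to $v_\tau$, from the scale $\theta^{-k}R$ down to the scale $R$, and let $k\to\infty$. Since $d\le\kappa<\alpha$, the first term tends to zero and we obtain
\[
X((v_\tau)^R)\le C\sum_{j\ge1}\theta^{j\alpha}\,Y\big((v_\tau)^{\theta^{-j}R}\big)=O(R^{d-b}).
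\]
So $v_\tau\in\mc L_{d-b}$, and $v_\tau$ is constant for every such $\tau$.

If $U=\R^3$, it follows that $v$ is affine in $(x,t)$. As $Y(v^R)=O(R^\kappa)$ and $\kappa<1$, $v$ is constant.

If $U=\R^3_+$, then $v_\tau$ vanishes for $x_3<0$, so $v_\tau=0$. Hence $v$ depends on $x_3$ alone. The bound on $E(v^R)$ and the one-dimensional embedding $H^s(-\frac12,\frac12)\subset C^{1/4}$ give
\[
|v(x_3)-v(y_3)|\le C_vR^{\kappa-1/4}|x_3-y_3|^{1/4}\qquad\text{for }|x_3|,|y_3|<R/2 .
\]
Since $\kappa<\frac14$, letting $R\to\infty$ shows that $v$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{improve}]
Suppose that the statement fails for $L=k$ and $\eps_2=1/k$, for every $k$. Let $u_k,f_k,z_k,r_k,M_k$ be counterexamples, so that
\begin{equation}\label{contra}
X(z_k,\theta r_k)>M_k\theta^\kappa .
\end{equation}
Let $v_k,g_k,\mu_k,U_k$ be given by \eqref{resc} for $(z_k,r_k)$. After passing to a subsequence, either all $z_k$ are interior points or all are boundary points. In the first case $U_k\supset B_{\theta^{-k}}$, and we put $U=\R^3$. In the second case we put $U=\R^3_+$. Since $r_k\le\theta^k\to0$ and $\partial\Omega$ is $C^1$, the boundaries $\partial U_k$ then converge locally uniformly to $\{x_3=0\}$.

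Let $w_k=(v_k-c_k)/M_k$, with $c_k$ the constant defined before Lemma \ref{basic}. In what follows $R$ and $R'$ are of the form $\theta^{-j}$ with $0\le j\le k$. By hypothesis $(E+G)(w_k^R)\le R^\kappa$. By \eqref{poinc}, $|(w_k)_{Q_R}-(w_k)_{Q_{\theta R}}|\le CR^\kappa$, and by \eqref{wbound}, $|(w_k)_{Q_1}|\le C$. Summing a geometric series, we obtain
\begin{equation}\label{growth}
\int_{-1}^1\|w_k^R\|_*^2\,dt\le CR^{2\kappa}.
\end{equation}
By \eqref{Wbound} and \eqref{growth}, $w_k$ is bounded in $H^b_{\rm loc}(\R^4)$. A subsequence therefore converges in $L^2_{\rm loc}(\R^4)$ to a field $w_\infty$. The limit is divergence-free and vanishes outside $U$. By lower semicontinuity it satisfies \eqref{growth} and $(E+G)(w_\infty^R)\le R^\kappa$.

We claim that $w_\infty$ solves the linear equation. Let $\psi\in C_c^\infty(U)$ be divergence-free, let $\chi\in C_c^\infty(\R)$, and fix $R$ with $\supp(\chi\psi)\subset Q_{R/2}$. For large $k$ we have $\supp\psi\subset U_k$, and \eqref{weak} gives
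\[
\iint w_k\cdot\big(-\chi'\psi+\chi(-\Delta)^s\psi\big)=\mu_k\iint\chi\,(v_k\cdot\nabla\psi)\cdot w_k+\frac1{M_k}\iint\chi\,g_k\cdot\psi .
\]
In the following estimates the constants depend on $\chi,\psi,R$. The first term on the right is at most $CA(z_k,Rr_k)\le C/k$. By \eqref{Fdec}, the second is at most
\[
CM_k^{-1}F(z_k,Rr_k)\le C(R\theta^k)^\nu\theta^{-k\kappa},
\]
which tends to zero because $\nu>\kappa$. On the left, $|(-\Delta)^s\psi(x)|\le C|x|^{-3-2s}$. By \eqref{growth}, the region $|x|>R'$, for $R'\ge R$, contributes at most $C(R')^{\kappa-s}$, both for $w_k$ and for $w_\infty$. We can thus pass to the limit, and the claim follows.

By Lemma \ref{liouville}, $w_\infty$ is constant. Hence $Y(z_k,Rr_k)/M_k=Y(w_k^R)\to0$ for every fixed $R$. Fix $J\in\mathbb N$ and apply \eqref{iter} from the scale $\theta^{-J}r_k$ down to $\theta r_k$. We find
\[
\limsup_{k\to\infty}\frac{X(z_k,\theta r_k)}{M_k}\le C\theta^{J(\alpha-\kappa)},
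\]
with $C$ independent of $J$. For large $J$ this contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of Theorem \ref{onescale}}

\begin{Lem}[Iteration of Proposition \ref{improve}]\label{iteration}
There is $\eps_3>0$ such that if $(z,R)$ is admissible and $\Theta(z,R)\le\eps_3$, then
\[
X(z,\rho)\le C(\rho/R)^\kappa X(z,R)\quad\text{and}\quad\Theta(z,\rho)\le C\,\Theta(z,R)\qquad\text{for }0<\rho\le R .
\]
\end{Lem}

\begin{proof}
Let $r_j=\theta^jR$ and $\Theta_0=\Theta(z,R)$. By \eqref{mono} there is a constant $C_1$ such that, with $M=C_1X(z,R)$,
\begin{equation}\label{ind}
X(z,r_j)\le M\theta^{j\kappa}
\end{equation}
for $0\le j\le L$. If $M=0$, then \eqref{ind} holds for all $j$ by \eqref{mono}.

Suppose that \eqref{ind} holds for $0\le j\le n$, where $n\ge L$. For these $j$ we have $e(z,r_j)\le C_1\Theta_0$, which is at most $\eps_1$ if $\eps_3$ is small. Lemma \ref{step}(b) then gives $Z(z,r_j)\le C_2\Theta_0$ for $j\le n$, with $C_2$ independent of $n$. If also $C_2\eps_3\le\eps_2$ and $M>0$, Proposition \ref{improve} applies with $r=r_n$ and with $M\theta^{n\kappa}$ in place of $M$. It gives \eqref{ind} for $j=n+1$. Thus \eqref{ind} and the bound on $Z$ hold for all $j$. The intermediate radii are covered by \eqref{mono}.
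\end{proof}

\begin{proof}[Proof of Theorem \ref{onescale}]
Let $X_0=X(z_0,R)$. We claim that for small $\eps_0$,
\begin{equation}\label{camp}
Y(z,\rho)\le C(\rho/R)^\kappa X_0\qquad\text{for all }z=(x,t)\in Q_{R/8}(z_0),\quad 0<\rho\le R/4 .
\end{equation}
Up to a constant, $Y(z,\rho)$ is the root mean square oscillation of $u$ on $Q_\rho(z)$, so it is defined whether or not $(z,\rho)$ is admissible. By Campanato's criterion for the parabolic metric, \eqref{camp} implies that $u$ is H\"older continuous near $z_0$.

If $z_0$ is an interior point, then $(z,R/2)$ is admissible and $Q_{R/2}(z)\subset Q_R(z_0)$. In this case \eqref{camp} follows from \eqref{mono}, Lemma \ref{iteration} and \eqref{poinc}.

Let $z_0$ be a boundary point. Let $\bar x$ be a point of $\partial\Omega$ nearest to $x$, and put $d=|x-\bar x|\le R/8$ and $\bar z=(\bar x,t)$. Then $Q_{R/2}(\bar z)\subset Q_R(z_0)$, so Lemma \ref{iteration} applies to $(\bar z,R/2)$. For $d\le\rho\le R/4$ we have $Q_\rho(z)\subset Q_{2\rho}(\bar z)$, which gives \eqref{camp}.

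It remains to consider $\rho<d$. If $x\notin\ol\Omega$, then $u=0$ on $Q_\rho(z)$. If $x\in\Omega$, then $(z,d)$ is admissible, and comparison with $Q_{2d}(\bar z)$ gives
\[
\Theta(z,d)\le C\eps_0,\qquad X(z,d)\le C(d/R)^\kappa X_0 .
\]
A second application of Lemma \ref{iteration}, now to $(z,d)$, proves \eqref{camp}.
\end{proof}

\section{Proof of Theorem \ref{epsmain}}\label{final}

Extend $u$ by zero for $t\notin I$, and let
\[
\mc D(z,r)=r^{4s-5}\iint_{Q_r(z)}|\Lambda^su|^2 .
\]
We need to control $E$, including its tail, by $\mc D$.

\begin{Lem}\label{riesz}
For every $z\in\ol\Omega\times I$,
\[
\limsup_{r\to0}\,r^{2s-1}E(z,r)\le C\limsup_{r\to0}\,\mc D(z,r)^{1/2}.
\]
\end{Lem}

\begin{proof}
We first show that every $v\in H^s$ satisfies
\begin{equation}\label{pot}
[v]\le C\sum_{j\ge0}2^{j(s-5/2)}\|\Lambda^sv\|_{L^2(B_{2^{j+1}})}.
\end{equation}
Let $h_0$ be the restriction of $\Lambda^sv$ to $B_2$, and for $j\ge1$ let $h_j$ be its restriction to $B_{2^{j+1}}\setminus B_{2^j}$. Then $v=\sum v_j$, where $v_j=\Lambda^{-s}h_j$ is a multiple of $|x|^{s-3}*h_j$. By the Sobolev inequality, $\|v_j\|_{6/(3-2s)}\le C\|h_j\|_2$. Together with $\Lambda^sv_0=h_0$, this gives $[v_0]\le C\|h_0\|_2$.

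For $j\ge1$, differentiating the kernel gives
\[
2^{-j}|v_j|+|\nabla v_j|+|\nabla^2v_j|\le C2^{j(s-5/2)}\|h_j\|_2\qquad\text{in }B_{2^{j-1}} .
\]
This bounds the $H^s(B_1)$ part of $[v_j]$ by $C2^{j(s-5/2)}\|h_j\|_2$. Since $2s>1$, it gives the same bound for the part of the tail inside $B_{2^{j-1}}$. By H\"older's inequality, the rest of the tail is at most $C2^{-j(s+3/2)}\|h_j\|_2$, which is smaller. This proves \eqref{pot}.

We apply \eqref{pot} to the rescaling \eqref{resc}, take the $L^2$ norm in $t$, and enlarge the time interval in each term. The result is
\[
r^{2s-1}E(z,r)\le C\sum_{j\ge0}2^{-js}\,\mc D(z,2^{j+1}r)^{1/2}.
\]
If $\limsup_{r\to0}\mc D(z,r)$ is finite, then $\mc D(z,\cdot)$ is bounded on $(0,\infty)$, because $s\le\frac54$ and $\Lambda^su\in L^2(\R^4)$. We may then pass the upper limit inside the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epsmain}]
The pair $(z,r)$ is admissible for all small $r$, and $F(z,r)\to0$ as $r\to0$. By Lemma \ref{riesz} there is an admissible $(z,R)$ such that $e(z,r)\le C\eps^{1/2}$ for all $r\le R$. Moreover $Z(z,R)$ is finite, by Lemma \ref{time}. If $C\eps^{1/2}\le\eps_1$, Lemma \ref{step}(b) gives
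\[
Z(z,\theta^jR)\le2^{-j}Z(z,R)+C\eps^{1/2}\qquad\text{for all }j .
\]
Hence $\Theta(z,\theta^jR)\le C\eps^{1/2}$ for large $j$. For small $\eps$, Theorem \ref{onescale} shows that $z$ is regular.
\end{proof}

\section*{Appendix}

For completeness we give the covering argument, which follows \cite[Section 6]{CKN}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $s=\frac54$, then $\mc D(z,r)\to0$ at every point, so $\mc S=\emptyset$ by Theorem \ref{epsmain}.

Let $s<\frac54$, let $O\supset\mc S$ be open in $\R^4$, and let $\delta>0$. By Theorem \ref{epsmain}, each $z\in\mc S$ is the center of a cylinder $Q_r(z)\subset O$ with $r<\delta$ and $\mc D(z,r)>\eps/2$. The Vitali lemma for the parabolic metric gives a disjoint subfamily $Q_{r_i}(z_i)$ such that the cylinders $Q_{5r_i}(z_i)$ cover $\mc S$. Therefore
\[
\sum_ir_i^{5-4s}\le\frac2\eps\iint_O|\Lambda^su|^2 .
\]
Letting $\delta\to0$, we get $\mc P^{5-4s}(\mc S)\le C\eps^{-1}\iint_O|\Lambda^su|^2<\infty$. Since $5-4s<3+2s$, the set $\mc S$ has Lebesgue measure zero. We may thus choose $O$ of arbitrarily small measure, and $\mc P^{5-4s}(\mc S)=0$ follows.
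\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} D. Breit, \emph{Partial boundary regularity for the Navier--Stokes equations in irregular domains}, arXiv:2208.00415.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CK} T. Chang, K. Kang, \emph{On Caccioppoli's inequalities of Stokes equations and Navier--Stokes equations near boundary}, J. Differential Equations 269 (2020), 6732--6757.

\bibitem{Ch} E. Chen, \emph{Partial regularity for the steady hyperdissipative fractional Navier--Stokes equations}, arXiv:1803.08096.

\bibitem{CDM} M. Colombo, C. De Lellis, A. Massaccesi, \emph{The generalized Caffarelli--Kohn--Nirenberg theorem for the hyperdissipative Navier--Stokes system}, Comm. Pure Appl. Math. 73 (2020), 609--663.

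\bibitem{CM} M. Costabel, A. McIntosh, \emph{On Bogovski\u\i{} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{FMM} E. Fabes, O. Mendez, M. Mitrea, \emph{Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{Gu} J.-L. Guermond, \emph{Faedo--Galerkin weak solutions of the Navier--Stokes equations with Dirichlet boundary conditions are suitable}, J. Math. Pures Appl. 88 (2007), 87--106.

\bibitem{KP} N. Katz, N. Pavlovi\'c, \emph{A cheap Caffarelli--Kohn--Nirenberg inequality for the Navier--Stokes equation with hyper-dissipation}, Geom. Funct. Anal. 12 (2002), 355--379.

\bibitem{KO} H. Kwon, W. O\.za\'nski, \emph{Local regularity of weak solutions of the hypodissipative Navier--Stokes equations}, J. Funct. Anal. 282 (2022); arXiv:2010.12105.

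\bibitem{LS} O. Ladyzhenskaya, G. Seregin, \emph{On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations}, J. Math. Fluid Mech. 1 (1999), 356--387.

\bibitem{Lin} F. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LP} Q. Liu, J. Peng, \emph{Hausdorff gauge estimates for the singular set of the three-dimensional hyperdissipative Navier--Stokes equations}, arXiv:2612.48318.

\bibitem{MM} M. Mitrea, S. Monniaux, \emph{The regularity of the Stokes operator and the Fujita--Kato approach to the Navier--Stokes initial value problem in Lipschitz domains}, J. Funct. Anal. 254 (2008), 1522--1574.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016), 2079--2154.

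\bibitem{Sc} V. Scheffer, \emph{Boundary regularity for the Navier--Stokes equations in a half-space}, Comm. Math. Phys. 85 (1982), 275--299.

\bibitem{Se} G. Seregin, \emph{Local regularity of suitable weak solutions to the Navier--Stokes equations near the boundary}, J. Math. Fluid Mech. 4 (2002), 1--29.

\bibitem{SSS} G. Seregin, T. Shilkin, V. Solonnikov, \emph{Partial boundary regularity for the Navier--Stokes equations}, J. Math. Sci. 132 (2006), 339--358.

\bibitem{Ser} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{TY} L. Tang, Y. Yu, \emph{Partial regularity of suitable weak solutions to the fractional Navier--Stokes equations}, Comm. Math. Phys. 334 (2015), 1455--1482.

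\bibitem{W} L. Wang, \emph{Vanishing boundary geometry and critical pressure compactness for the three-dimensional Navier--Stokes equations}, arXiv:2609.13223.

\end{thebibliography}

\end{document}
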